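\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}^s}
\newcommand{\Hx}{\mathcal{H}_x}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{\textbf{A short proof of local well-posedness for a two-dimensional capillary-gravity wave model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ria\~no proved that the Akers--Milewski equation is locally well-posed for $s>3/2$, both in $H^s(\R^2)$ and in an anisotropic space $X^s(\R^2)$ associated with its energy. We give a short proof of this theorem. Beyond textbook Fourier and functional analysis, it uses only the non-endpoint Strichartz estimate for the Schr\"odinger group. Conservation of energy replaces the commutator estimate for the Hilbert transform, and neither fractional Leibniz rules nor a Bona--Smith argument are needed. The proof also gives unconditional uniqueness. With one classical exponential sum bound, it covers $H^s(\T^2)$, $s>3/2$, without bilinear estimates. The same arguments apply to the Shrira equation.
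\end{abstract}

\section{Introduction}

We consider real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{AM}
\begin{cases}
\partial_tu+\Hx u-\Hx\partial_x^2u\pm\Hx\partial_y^2u+u\partial_xu=0,\qquad (x,y)\in\R^2\text{ or }\T^2,\quad t\in\R,\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
Here $\T=\R/2\pi\Z$, the frequency variables are $(\xi,\eta)$, and $\Hx$ is the multiplier with symbol $-i\sign(\xi)$. Akers and Milewski \cite{AM} proposed the equation as a model for capillary-gravity waves on deep water. A close relative, which comes from the theory of shear flows \cite{PS}, is the Shrira equation
\begin{equation}\label{Sh}
\partial_tu-\Hx\partial_x^2u-\Hx\partial_y^2u+u\partial_xu=0.
\end{equation}

The classical energy method solves \eqref{AM} in $H^s(\R^2)$ for $s>2$; see \cite{Duque}. For \eqref{Sh}, Bustamante, Jim\'enez and Mej\'ia obtained local well-posedness in $H^s(\R^2)$ for $s>3/2$ \cite{BJM1} and, under a mean-zero condition, in $H^s(\T^2)$ for $s>7/4$ \cite{BJM2}. Schippa \cite{Schippa} reached $s>3/2$ on $\T^2$ with short-time bilinear estimates. For \eqref{AM}, the range $s>3/2$ is due to Ria\~no \cite{Riano} on both domains. Motivated by the formally conserved energy
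\begin{equation}\label{energy}
E(u)=\frac12\int |D_x^{1/2}u|^2+|D_x^{-1/2}u|^2\mp|D_x^{-1/2}\partial_yu|^2-\frac13u^3\,dxdy,
\end{equation}
he also treated the space $X^s(\R^2)$ with norm
\[
\|J_x^sf\|_{L^2}+\|D_x^{-1/2}f\|_{L^2}+\|D_x^{-1/2}\partial_yf\|_{L^2},
\]
where $D_x$ and $J_x$ have symbols $|\xi|$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

Our purpose is to give a simpler proof of his main result, \cite[Theorem 1.1]{Riano}. It is contained in the following statement, in which $W_x^{1,\infty}=\{f: f,\partial_xf\in L^\infty\}$ and either sign is allowed in \eqref{AM}.

\begin{theorem}\label{main}
Let $s>3/2$, and let $\X$ be $H^s(\R^2)$ or $X^s(\R^2)$. For each $r>0$ there is $T=T(r)\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] If $\|u_0\|_{\X}\le r$, then \eqref{AM} has a solution $u\in C([-T,T];\X)$. It lies in $L^2([-T,T];W^{1,\infty})$ when $\X=H^s$, and in $L^2([-T,T];W_x^{1,\infty})$ when $\X=X^s$.
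\item[(ii)] On any interval $I\ni0$, the IVP has at most one solution in $L^\infty(I;\X)$.
\item[(iii)] The map $u_0\mapsto u$ is continuous from $\{\|u_0\|_{\X}\le r\}$ to $C([-T,T];\X)$.
\end{itemize}
\end{theorem}

The proof in \cite{Riano} follows the scheme of \cite{Kenig,LPS}. It relies on the Kato--Ponce inequalities \cite{KP}, the bi-parameter Leibniz rule of \cite{MPTT}, mixed-norm interpolation inequalities, and a new estimate for $D_x^{1/2}[\Hx,g]D_x^{1/2}$. Solutions are then built by parabolic regularization followed by a Bona--Smith argument \cite{BS}. We use none of these. Three observations take their place.

\begin{itemize}
\item[(a)] For $s>3/2$ the space $X^s$, like $H^s$, embeds in a H\"older space. We may therefore apply Strichartz estimates in $L^p$, $p<\infty$, and pass to $L^\infty$ only at the end. In the case of $X^s$, no $y$-derivative then falls on the nonlinearity, and the only product estimate required is Young's inequality.
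\item[(b)] One elementary $L^2$ inequality controls the part of the solution above each frequency. It gives both the a priori bound and the uniform smallness of high frequencies needed for continuity.
\item[(c)] The terms of the $X^s$ norm that contain $D_x^{-1/2}$ need no commutator or difference estimate. By conservation of \eqref{energy}, their variation in time is expressed through quantities that are $L^2$-continuous on bounded subsets of $X^s$. The sign in \eqref{energy} is irrelevant for this.
\end{itemize}

Dispersion is used at frequency $N$ only on time intervals of length $1/N$. For this reason the argument also proves the periodic result \cite[Theorem 1.2]{Riano}, which was obtained there by the short-time Fourier restriction method of \cite{IKT}.

\begin{theorem}\label{periodic}
Theorem \ref{main} holds for $\X=H^s(\T^2)$, $s>3/2$. Moreover, the restriction of the solution to $[0,T]$ lies in the space $F^s(T)\cap B^s(T)$ of \cite{Riano}, recalled in Section \ref{secper}.
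\end{theorem}

Finally, we recover the unweighted part of \cite[Theorem 1.6]{Riano}.

\begin{theorem}\label{shrira}
For $s>3/2$, the conclusions of Theorem \ref{main} hold for \eqref{Sh} in $H^s(\R^2)$, in $H^s(\T^2)$, and, in place of $X^s$, in the space $\widetilde X^s(\R^2)$ with norm $\|J_x^sf\|_{L^2}+\|D_x^{-1/2}\partial_yf\|_{L^2}$.
\end{theorem}

\begin{remarks}
(i) The range of $s$ is that of \cite{Riano}. Uniqueness is stated there in smaller classes, involving $L^1_TW^{1,\infty}$, $L^1_TW_x^{1,\infty}$ or $F^s(T)\cap B^s(T)$. We do not discuss the weighted results of that paper.

(ii) The general techniques below are known; our contribution is to combine them so that (a)--(c) suffice. Strichartz estimates on frequency-dependent time intervals were brought to Benjamin--Ono type equations by Koch and Tzvetkov \cite{KT} and refined in \cite{KK,Kenig}. Their validity on compact manifolds goes back to \cite{BGT,ST}. Observation (b) combines Friedrichs' commutator lemma \cite{Friedrichs} with a variant of the frequency weights and envelopes of \cite{KT,Tao}; see \cite{ABITZ} for an abstract version. In (c) we use the classical device of turning an energy inequality into an identity by uniqueness and time reversal, and then deducing strong convergence from convergence of norms; see \cite[Chapter 3]{Cazenave}. The closest precedent for the overall plan is the KP-I theory of \cite{MST,GM}, where the local problem is solved with regularity in $x$ alone. In \cite{GM}, as here, refined Strichartz estimates are applied to arbitrary bounded solutions.
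\end{remarks}

Section \ref{secprel} fixes notation and proves the embedding in (a). Theorems \ref{main}, \ref{periodic} and \ref{shrira} are proved in Sections \ref{secreal}, \ref{secper} and \ref{secsh}, respectively.

\section{Notation and preliminaries}\label{secprel}

Fix $s>3/2$. Implicit constants depend only on $s$ and on the Lebesgue exponents involved. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2_{xy}$, and $L^q_IL^p$ for $L^q(I;L^p_{xy})$. Put
\[
\sigma=\mp1,\qquad A=1-\partial_x^2-\sigma\partial_y^2,\qquad S(t)=e^{-t\Hx A}.
\]
Then the equation is $\partial_tu+\Hx Au+u\partial_xu=0$, and $S(t)$ has symbol $e^{it\sign(\xi)(1+\xi^2+\sigma\eta^2)}$.

To treat the two spaces together, set
\[
\rho=|(\xi,\eta)|,\quad\nabla_*=\nabla\quad\text{if }\X=H^s;\qquad\qquad
\rho=|\xi|,\quad\nabla_*=\partial_x\quad\text{if }\X=X^s.
\]
Let $\|f\|_s=\|\langle\rho\rangle^s\widehat f\,\|_{L^2}$. From now on we use the equivalent Hilbert norms
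\[
\|f\|_{H^s}^2=\|f\|_s^2,\qquad \|f\|_{X^s}^2=\|f\|_s^2+\Gamma(f),\qquad
\Gamma(f):=\|D_x^{-1/2}f\|^2+\|D_x^{-1/2}\partial_yf\|^2.
\]

Take an even $\psi\in C_c^\infty(\R)$ supported in $[-2,2]$, with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. For $N\in2^{\Z}$, let $P_{\le N}$ have symbol $\psi(\rho/N)$ and let $Q_N=1-P_{\le N}$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We measure high frequencies by the sequence
\[
a(f)=(a_k(f))_{k\in\Z},\qquad a_k(f)=2^{ks}\|Q_{2^k}f\|.
\]
Since $\sum_k2^{2ks}(1-\psi(2^{-k}\rho))^2\sim\rho^{2s}$, we have
\begin{equation}\label{equiv}
\|f\|_s\sim\|f\|+\|a(f)\|_{\ell^2}.
\end{equation}

\begin{lemma}\label{embed}
There is $\alpha=\alpha(s)>0$ such that $\X$ embeds in the space $C^\alpha$ of bounded $\alpha$-H\"older functions. Moreover, for $0<\delta\le1$ and $2<p<\infty$,
\begin{align}
\|f\|_{L^\infty}&\lesssim\delta^{-2/p}\|f\|_{L^p}+\delta^\alpha\|f\|_{\X},\label{Linfty}\\
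\|f^2\|_s&\lesssim\|f\|_{\X}^2.\label{product}
\end{align}
\end{lemma}

\begin{proof}
Fix $0<\alpha<(s-3/2)/(2s+1)$, so that $\alpha<1/2$. We claim that
\begin{equation}\label{wiener}
\int\langle|(\xi,\eta)|\rangle^\alpha|\widehat f(\xi,\eta)|\,d\xi d\eta\lesssim\|f\|_{\X}.
\end{equation}
For $H^s$ this follows from the Cauchy--Schwarz inequality, since $s-\alpha>1$. For $X^s$ it follows in the same way, because the substitution $\eta=\langle\xi\rangle^{s+1/2}\mu$ gives
\[
\int\frac{(1+\xi^2+\eta^2)^{\alpha}}{\langle\xi\rangle^{2s}+\langle\xi\rangle^{-1}\eta^2}\,d\xi d\eta
\le\int\langle\xi\rangle^{\alpha(2s+1)+1/2-s}\,d\xi\int\langle\mu\rangle^{2\alpha-2}\,d\mu<\infty.
\]
The embedding in $C^\alpha$ follows from \eqref{wiener}. Comparing $f$ with its averages over discs of radius $\delta$ gives \eqref{Linfty}. Finally, $\rho$ is subadditive, so Young's inequality gives $\|f^2\|_s\lesssim\|\widehat f\,\|_{L^1}\|f\|_s$, which proves \eqref{product}.
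\end{proof}

We quote the non-endpoint Strichartz estimate in the following form; see \cite[Theorem 1.2]{KeelTao}. It is the usual consequence of the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality.

\begin{lemma}\label{TT}
Let $J$ be an interval, and let $U(t)$, $t\in J$, be a strongly continuous family of contractions on $L^2(\R^2)$ or $L^2(\T^2)$. Suppose that $\|U(t)U(t')^*\|_{L^1\to L^\infty}\le C|t-t'|^{-1}$ for $t\ne t'$. If
\begin{equation}\label{adm}
2<p<\infty,\qquad 1/p+1/q=1/2,
\end{equation}
then $\|U(t)f\|_{L^q_JL^p}\le C'\|f\|$, where $C'$ depends only on $C$ and $p$.
\end{lemma}

We shall estimate exact solutions and their Galerkin approximations at the same time. For $n\in\Z^+$, let $\Pi_n$ be the sharp Fourier projection onto $\{1/n\le|\xi|\le n,\ |\eta|\le n\}$, and let $\Pi_\infty$ be the identity. For $n\le\infty$, an \emph{$n$-solution} on a compact interval $I$ is a function $u=\Pi_nu\in C(I;L^2)$ that is bounded in $\X$ and satisfies
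\begin{equation}\label{duhamel}
u(t)=S(t-t_0)u(t_0)-\frac12\int_{t_0}^tS(t-t')\Pi_n\partial_x(u^2)(t')\,dt',\qquad t_0,t\in I.
\end{equation}
By \eqref{product}, $\partial_x(u^2)\in L^\infty_IL^2$ whenever $u\in L^\infty(I;\X)$. Hence the $\infty$-solutions are exactly the distributional solutions in $L^\infty(I;\X)$, up to modification on a null set of times. For the same reason, $S(-t)u(t)$ is Lipschitz in $L^2$ for every $n$-solution $u$. Consequently, for $M=1$ or $M=Q_N$,
\begin{equation}\label{L2id}
\frac12\frac{d}{dt}\|Mu\|^2=-\big(M(u\partial_xu),Mu\big)\quad\text{for a.e. }t.
\end{equation}
In particular, $\|u(t)\|$ is constant. Here and below, integrations by parts in $x$ are justified by $u(t)\in L^2\cap L^\infty$ and $\partial_xu(t)\in L^2$.

\section{Well-posedness in the plane}\label{secreal}

All constants in this section are independent of $n$.

\subsection{Linear estimates}

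The operator $e^{itA}$ is $e^{it}$ times a product of one-dimensional Schr\"odinger propagators, so its kernel is $O(|t|^{-1})$ for either value of $\sigma$. On functions with spectrum in $\{\xi>0\}$ or in $\{\xi<0\}$, the group $S(t)$ equals $e^{itA}$ or $e^{-itA}$, respectively. Thus Lemma \ref{TT} gives $\|S(t)f\|_{L^q_{\R}L^p}\lesssim\|f\|$ under \eqref{adm}. We use only the following special case, for $N\ge1$:
\begin{equation}\label{strich}
\|S(t)f\|_{L^q_JL^p}\lesssim\|f\|\qquad\text{if }|J|\le1/N\text{ and }\operatorname{supp}\widehat f\subset\{\rho\le2N\}.
\end{equation}

\begin{lemma}\label{lip}
Let $n\le\infty$, and let $u$ be an $n$-solution on $I$, with $|I|\le2$ and $\sup_I\|u(t)\|_{\X}\le R$. Then
\[
\|\nabla_*u\|_{L^2_IL^\infty}\lesssim R+R^2.
\]
\end{lemma}

\begin{proof}
Choose $p,q$ as in \eqref{adm} with $\varepsilon:=4/(\alpha p)<s-3/2$. Given a dyadic $N\ge1$, divide $I$ into $2N$ equal intervals $J$. On each of them, \eqref{duhamel}, \eqref{strich}, Minkowski's inequality and \eqref{product} give
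\[
\|P_Nu\|_{L^q_JL^p}\lesssim\|P_Nu\|_{L^\infty_JL^2}+|J|\,N\|P_N(u^2)\|_{L^\infty_JL^2}\lesssim N^{-s}(R+R^2).
\]
Summing $q$-th powers over $J$ and using $q>2$, we get $\|P_Nu\|_{L^2_IL^p}\lesssim N^{1/2-s}(R+R^2)$. Now apply Bernstein's inequality, and then \eqref{Linfty} with $\delta=N^{-2/\alpha}$:
\[
\|\nabla_*P_Nu\|_{L^2_IL^\infty}\lesssim N\|P_Nu\|_{L^2_IL^\infty}\lesssim N^{3/2+\varepsilon-s}(R+R^2)+N^{-1}R.
\]
The right-hand side is summable over dyadic $N\ge1$.
\end{proof}

\subsection{Energy estimates}

For $K\ge0$, define an operator on sequences by
\[
(\mathcal E_Kb)_k=\sum_{j\ge0}\frac{K^j}{j!}\,b_{k-2j}.
\]
It preserves order, and its norm on $\ell^2(\Z)$ is at most $e^K$.

\begin{lemma}\label{tail}
There is $c_0=c_0(s)$ such that, if $u$ is as in Lemma \ref{lip} and $0\in I$, then
\[
\sup_{t\in I}a_k(u(t))\le\big(\mathcal E_K\,a(u(0))\big)_k\quad\text{for all }k\in\Z,\qquad\text{where }K=c_0|I|^{1/2}(R+R^2).
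\]
\end{lemma}

\begin{proof}
Put $g(t)=\|\nabla_*u(t)\|_{L^\infty}$. Given $N\in2^{\Z}$, write $u=l+h$ with $l=P_{\le N/4}u$ and $h=Q_{N/4}u$. The spectra of $l$ and $l\partial_xl$ lie in $\{\rho\le N\}$, so $Q_N$ annihilates both functions. From $u\partial_xu=l\partial_xl+h\partial_xl+u\partial_xh$ we obtain
\begin{equation}\label{split}
Q_N(u\partial_xu)=Q_N(h\partial_xl)-[P_{\le N},u]\partial_xh+u\,\partial_xQ_Nu,
\end{equation}
where $[P,u]f=P(uf)-uPf$.

The operator $P_{\le N}$ is convolution with $\kappa_N=N^d\kappa(N\cdot)$ for a fixed Schwartz function $\kappa$ on $\R^d$. The convolution acts in $(x,y)$, with $d=2$, if $\X=H^s$, and in $x$, with $d=1$, if $\X=X^s$. In particular $\|\partial_xl\|_{L^\infty}\lesssim g$. If $\tau_z$ denotes translation by $z$ in the same variables, an integration by parts gives
\[
[P_{\le N},u]\partial_xh=\int_{\R^d}\partial_1\kappa_N(z)\,(\tau_zu-u)\,\tau_zh\,dz-P_{\le N}(h\partial_xu).
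\]
Here $|\tau_zu-u|\le|z|g$, and $\int|z||\partial_1\kappa_N(z)|\,dz$ does not depend on $N$. So the first two terms on the right of \eqref{split} have $L^2$ norm $O(g\|h\|)$. For the third, since $Q_Nu=Q_Nh$,
\[
|(u\,\partial_xQ_Nu,Q_Nu)|=\tfrac12\big|(\partial_xu,(Q_Nu)^2)\big|\le g\|h\|\|Q_Nu\|.
\]
Thus \eqref{L2id} yields $\big|\frac{d}{dt}\|Q_Nu\|^2\big|\lesssim g\|Q_{N/4}u\|\|Q_Nu\|$, and therefore
\[
a_k(u(t))\le a_k(u(0))+C\Big|\int_0^tg(t')\,a_{k-2}(u(t'))\,dt'\Big|.
\]
By Lemma \ref{lip}, $C\int_Ig\le K$ for a suitable $c_0$. Iterating the last inequality $m$ times gives the first $m$ terms of the asserted series, plus a remainder of at most $2^{ks}\|u(0)\|K^m/m!$. Let $m\to\infty$.
\end{proof}

It remains to control $\Gamma(u)$ when $\X=X^s$. In this case define
\[
G_u(t)=\sigma\|D_x^{1/2}u(t)\|^2-\frac\sigma3\int u^3(t)\,dxdy+(1-\sigma)\int_0^t(u^2,\Hx u)(t')\,dt'.
\]
The three functionals that occur here are Lipschitz for the $L^2$ distance on bounded subsets of $X^s$. Indeed, if $\|f\|_{X^s},\|g\|_{X^s}\le R$, then
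\begin{equation}\label{Gcont}
\big|\|D_x^{1/2}f\|^2-\|D_x^{1/2}g\|^2\big|+\Big|\int(f^3-g^3)\Big|+\big|(f^2,\Hx f)-(g^2,\Hx g)\big|\lesssim(R+R^2)\|f-g\|.
\end{equation}
The first difference equals $(D_x(f+g),f-g)$, and for the other two we use $X^s\subset L^2\cap L^\infty$.

\begin{lemma}\label{conserv}
If $n<\infty$ and $u$ is an $n$-solution on $I\ni0$, then $\Gamma(u(t))+G_u(t)$ is constant.
\end{lemma}

\begin{proof}
All the multipliers below are bounded on $\Pi_nL^2$, and $u$ is $C^1$ with values in that space. Since $\Hx=-\partial_xD_x^{-1}$, the equation reads
\[
\partial_tu=\partial_xW,\qquad W=D_x^{-1}Au-\tfrac12\Pi_n(u^2).
\]
Also $E(u)=\frac12(D_x^{-1}Au,u)-\frac16\int u^3$. Hence
\[
\frac{d}{dt}E(u)=(W,\partial_xW)=0,\qquad
\frac{d}{dt}\|D_x^{-1/2}u\|^2=-\big(D_x^{-1}u,\partial_x(u^2)\big)=-(u^2,\Hx u).
\]
The lemma now follows from the identity
\[
\Gamma(u)+G_u=2\sigma E(u)+(1-\sigma)\Big(\|D_x^{-1/2}u\|^2+\int_0^t(u^2,\Hx u)\,dt'\Big).\qedhere
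\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Existence}

Let $\|u_0\|_{\X}\le r$ and $n<\infty$. On $\Pi_nL^2$ the $L^2$ norm controls the $L^\infty$ and $\X$ norms. Thus
\[
\partial_tu_n=-\Hx Au_n-\tfrac12\Pi_n\partial_x(u_n^2),\qquad u_n(0)=\Pi_nu_0,
\]
is an ordinary differential equation in $\Pi_nL^2$ whose vector field is Lipschitz on bounded sets. Its solution is global because $\|u_n(t)\|$ is constant.

The function $R_n(\tau)=\sup_{|t|\le\tau}\|u_n(t)\|_{\X}$ is continuous. Suppose that $\tau\le1$ and $\tau^{1/2}(R_n(\tau)+R_n(\tau)^2)\le1$. Then Lemma \ref{tail} and \eqref{equiv} give $\|u_n(t)\|_s\lesssim r$ for $|t|\le\tau$. If $\X=X^s$, we bound the cubic terms of $G_{u_n}$ by $\|u_n\|^2\|u_n\|_{L^\infty}$ and obtain $|G_{u_n}(t)|\lesssim r^2+r^2R_n(\tau)$. By Lemma \ref{conserv}, the same bound holds for $\Gamma(u_n(t))$. In both cases $R_n(\tau)^2\lesssim r^2+r^2R_n(\tau)$, and so
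\[
R_n(\tau)\le R:=c_1(r+r^2)
\]
with $c_1=c_1(s)\ge1$. Choose $T=T(r)\in(0,1)$ such that $T^{1/2}(2R+4R^2)\le1$. For $\tau\le T$ we have shown that $R_n(\tau)\le2R$ implies $R_n(\tau)\le R$. Since $R_n(0)\le r$, continuity gives $R_n(T)\le R$.

By \eqref{duhamel} and \eqref{product}, the curves $S(-t)u_n(t)$ are uniformly Lipschitz from $[-T,T]$ to $L^2$. The Arzel\`a--Ascoli theorem in the weak topology gives a subsequence and a function $u\in C([-T,T];L^2)$ such that, for every $t$, $u_n(t)\rightharpoonup u(t)$ in $L^2$ and hence in $\X$. In particular $\|u(t)\|_{\X}\le R$.

Point evaluations are continuous on $\X$ by Lemma \ref{embed}, so $u_n(t)\to u(t)$ pointwise and boundedly. Therefore $\partial_x(u_n^2)(t)\to\partial_x(u^2)(t)$ in distributions, and weakly in $L^2$ by \eqref{product}. Since $\Pi_n\to1$ strongly, we may pass to the weak limit in \eqref{duhamel}. Thus $u$ is an $\infty$-solution with $u(0)=u_0$. Lemmas \ref{embed} and \ref{lip} give the $L^2$ bounds in time asserted in (i). Continuity in $\X$ is proved below.

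We record one more property for $\X=X^s$. Since $\|u_n(t)\|=\|\Pi_nu_0\|\to\|u_0\|=\|u(t)\|$, the convergence $u_n(t)\to u(t)$ is strong in $L^2$. By \eqref{Gcont} and dominated convergence, $G_{u_n}(t)\to G_u(t)$. Lemma \ref{conserv} and the weak lower semicontinuity of $\Gamma$ now give
\begin{equation}\label{ineq}
\Gamma(u(t))+G_u(t)\le\Gamma(u_0)+G_u(0),\qquad|t|\le T(r).
\end{equation}

\subsubsection{Uniqueness and continuous dependence}

Let $u,v$ be $\infty$-solutions on $I\ni0$, $|I|\le2$, both bounded by $R$ in $\X$. Their difference $w$ satisfies
\[
\frac{d}{dt}\|w\|^2=-\big(\partial_x((u+v)w),w\big)=-\frac12\int\partial_x(u+v)\,w^2\,dxdy.
\]
Lemma \ref{lip} and Gronwall's inequality give
\begin{equation}\label{L2lip}
\sup_{t\in I}\|u(t)-v(t)\|\le e^{C(R+R^2)}\|u(0)-v(0)\|.
\end{equation}
This proves (ii), after subdividing longer intervals.

Next we show that, for $\X=X^s$, equality holds in \eqref{ineq}. Let $t_0,t_1\in[-T,T]$ with $|t_1-t_0|\le T(R)$. Apply the construction above to the datum $u(t_0)$, whose norm is at most $R$, and call the resulting solution $v$. By uniqueness, $v(t)=u(t_0+t)$ where both are defined, so $G_v(t)-G_u(t_0+t)$ is constant there. Hence \eqref{ineq} for $v$ gives
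\[
\Gamma(u(t_1))+G_u(t_1)\le\Gamma(u(t_0))+G_u(t_0).
\]
Exchanging $t_0$ and $t_1$ shows that $\Gamma(u)+G_u$ is locally constant. Thus
\begin{equation}\label{ident}
\Gamma(u(t))=\Gamma(u_0)+G_u(0)-G_u(t),\qquad|t|\le T.
\end{equation}

Finally, we prove that $(u_0,t)\mapsto u(t)$ is jointly continuous from $\{\|u_0\|_{\X}\le r\}\times[-T,T]$ to $\X$. Since $[-T,T]$ is compact, this completes (i) and gives (iii). Let $u_0^j\to u_0$ in that ball, let $u^j$ be the corresponding solutions, and let $t_j\to t$. Put $f_j=u^j(t_j)$ and $f=u(t)$.

By \eqref{L2lip}, $u^j\to u$ in $C([-T,T];L^2)$. Hence $\|f_j-f\|\to0$, and $a_k(f_j-f)\to0$ for each $k$. Lemma \ref{tail} gives, term by term and with $K$ independent of $j$,
\[
a(f_j-f)\le a(f_j)+a(f)\le2\,\mathcal E_K\,a(u_0)+\mathcal E_K\,a(u_0^j-u_0).
\]
On the right, the first sequence is a fixed element of $\ell^2$ and the second tends to zero in $\ell^2$. By dominated convergence $a(f_j-f)\to0$ in $\ell^2$, so $\|f_j-f\|_s\to0$ by \eqref{equiv}. This settles the case $\X=H^s$.

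If $\X=X^s$, then \eqref{ident} and \eqref{Gcont} also give $\Gamma(f_j)\to\Gamma(f)$, so $\|f_j\|_{X^s}\to\|f\|_{X^s}$. The sequence $f_j$ is bounded in $X^s$ and tends to $f$ in $L^2$, so it tends to $f$ weakly in $X^s$. In a Hilbert space these two facts imply strong convergence. \qed

\section{The periodic problem}\label{secper}

Now $\X=H^s(\T^2)$, $\rho=|(\xi,\eta)|$ and $\nabla_*=\nabla$. We let $\Pi_n$ be the projection onto $\{|\xi|,|\eta|\le n\}\subset\Z^2$.

\subsection{Function spaces}

We recall the spaces in Theorem \ref{periodic}, although they play no part in the proof of well-posedness. Let $\Delta_1$ be the projection onto constants, and for dyadic $N\ge2$ let $\Delta_N$ be the sharp projection onto $\{N/2\le\rho<N\}$. Put $\psi_1=\psi$ and $\psi_L=\psi(\cdot/L)-\psi(2\,\cdot/L)$ for dyadic $L\ge2$. Define
\[
\|g\|_{\mathcal B}=\sum_{L\ge1}L^{1/2}\|\psi_L(-i\partial_t)g\|_{L^2_{txy}},\qquad
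\|f\|_{F_N(T)}=\inf_{\widetilde f}\,\sup_{t_0\in\R}\big\|\psi(N(t-t_0))S(-t)\widetilde f(t)\big\|_{\mathcal B}.
\]
The infimum runs over all $\widetilde f=\Delta_N\widetilde f\in C(\R;L^2)$ that equal $f$ on $[0,T]$. A function $u\in C([0,T];H^s)$ belongs to $F^s(T)$, respectively $B^s(T)$, if
\[
\sum_{N\ge1}N^{2s}\|\Delta_Nu\|_{F_N(T)}^2<\infty,\qquad\text{respectively}\qquad
\sum_{N\ge1}N^{2s}\sup_{[0,T]}\|\Delta_Nu(t)\|^2<\infty.
\]
The norms in \cite{Riano} contain a further parameter $N_0$. It affects only finitely many dyadic frequencies and modulations, and does not change the spaces.

\subsection{Linear estimates}

\begin{lemma}\label{perstrich}
Estimate \eqref{strich} holds on $\T^2$.
\end{lemma}

\begin{proof}
Van der Corput's second derivative test \cite[Theorem 5.9]{Titchmarsh} states, in particular, that
\[
\Big|\sum_{a<m\le b}e^{i\phi(m)}\Big|\lesssim(b-a)\lambda^{1/2}+\lambda^{-1/2}
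\]
if $b\ge a+1$ and $\phi$ is real with $|\phi''|\equiv\lambda>0$. Hence $k(t,x)=\sum_{|m|\le2N}e^{i(mx+tm^2)}$ satisfies
\[
|k(t,x)|\lesssim N|t|^{1/2}+|t|^{-1/2}\lesssim|t|^{-1/2},\qquad0<|t|\le1/N.
\]
The kernel of $e^{itA}\Pi_{2N}$ is a constant multiple of $e^{it}k(t,x)k(\sigma t,y)$, and is therefore $O(|t|^{-1})$ for these $t$. Lemma \ref{TT}, applied on $J$ to $e^{itA}\Pi_{2N}$ and $e^{-itA}\Pi_{2N}$, proves \eqref{strich} for the parts of $f$ with $\xi>0$ and $\xi<0$.

The remaining part $f_0$ depends only on $y$ and is fixed by $S(t)$. The one-dimensional Bernstein inequality and \eqref{adm} give
\[
\|f_0\|_{L^q_JL^p}\lesssim N^{-1/q}N^{1/2-1/p}\|f_0\|=\|f_0\|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{periodic}}

Lemma \ref{embed} holds on $\T^2$, with sums in place of integrals. The convolution formulas in the proof of Lemma \ref{tail} hold for periodic functions regarded as functions on $\R^2$. The only other property of the plane used for $H^s$ in Section \ref{secreal} was \eqref{strich}. By Lemma \ref{perstrich}, that proof therefore gives (i)--(iii) of Theorem \ref{main} on $\T^2$.

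It remains to show that the solution $u$, which is bounded by $R$ in $H^s$, lies in $F^s(T)\cap B^s(T)$. The term $\Delta_1u$ is constant in space and time, and its contribution is finite. For $N\ge2$, write $u=l+h$ with $h=Q_{N/16}u$, and put $b_N=\sup_{[0,T]}\|h(t)\|$. By Lemma \ref{tail},
\begin{equation}\label{bN}
\sum_{N\ge2}N^{2s}b_N^2<\infty.
\end{equation}
Since $\Delta_Nl=\Delta_N(l^2)=0$ and $u^2-l^2=(u+l)h$, we have
\[
\|\Delta_Nu(t)\|\le b_N,\qquad\|\Delta_N\partial_x(u^2)(t)\|\lesssim NRb_N.
\]
The first bound gives $u\in B^s(T)$. Next, extend $v(t)=S(-t)\Delta_Nu(t)$ from $[0,T]$ to $\R$ by its endpoint values. Then $\|v(t)\|\le b_N$ and, by \eqref{duhamel}, $\|\partial_tv(t)\|\lesssim NRb_N$. For $g=\psi(N(t-t_0))v$, splitting the sum over $L$ at $L=N$ gives
\[
\|g\|_{\mathcal B}\lesssim N^{1/2}\|g\|_{L^2_{txy}}+N^{-1/2}\|\partial_tg\|_{L^2_{txy}}\lesssim(1+R)b_N,
\]
uniformly in $t_0$. Thus $\|\Delta_Nu\|_{F_N(T)}\lesssim(1+R)b_N$, and $u\in F^s(T)$ by \eqref{bN}. \qed

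\section{Proof of Theorem \ref{shrira}}\label{secsh}

Equation \eqref{Sh} corresponds to taking $\sigma=1$ and deleting the constant term of $A$. In the proofs of \eqref{strich} on $\R^2$ and on $\T^2$, that term contributed only the factor $e^{it}$. The proof of Lemma \ref{embed} did not use $\|D_x^{-1/2}f\|$, so the lemma holds for $\widetilde X^s$. For this space put $\Gamma(f)=\|D_x^{-1/2}\partial_yf\|^2$. Then
\[
\Gamma(u)+G_u=(D_x^{-1}Au,u)-\frac13\int u^3\,dxdy.
\]
For $n$-solutions with $n<\infty$ the time derivative of this quantity is $2(W,\partial_xW)=0$, as in Lemma \ref{conserv}. All other steps are unchanged. \qed

\end{document}
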